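# Helfrich flow of two-phase and open membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipid membranes with several phases or with a free edge are described by the Canham–Helfrich energy with line tension. Barrett, Garcke and Nürnberg formulated its sharp interface gradient flow and left the existence of solutions open. For positive line tension and line friction we prove short time existence, smoothness and geometric uniqueness, without symmetry or smallness assumptions. The result covers $C^1$– and $C^0$–matching, free edges, multiple junctions, and area and volume constraints. The Gaussian moduli must lie in an explicit range, which comes from the Lopatinskii–Shapiro condition. Where at most two sheets meet, this range is optimal up to its endpoints.

## 1 Introduction

A membrane is a finite union of surfaces in $\mathbb R^3$, called sheets, whose boundaries lie on finitely many closed curves, called lines. We admit three kinds of lines. Along a *$C^1$–line* two sheets meet with a common normal. Along a *$C^0$–line* two or more sheets meet at free angles and are not all tangent. A *free edge* bounds a single sheet. The main examples are a vesicle with two lipid phases and a vesicle with a pore.

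We write $M$ for the union of the sheets and $\gamma$ for the union of the lines. The energy of Jülicher and Lipowsky [JL] is

$$E=\int_M\Big(\frac\alpha2(H-\bar H)^2+\beta K\Big)\,dA+\varsigma\int_\gamma ds .\tag{1.1}$$

Here $H$ is the sum and $K$ the product of the principal curvatures. The rigidity $\alpha>0$, the Gaussian modulus $\beta$ and the spontaneous curvature $\bar H$ are constant on each sheet, and $\varsigma>0$ is the line tension. We study the gradient flow of $E$ for the inner product

$$\langle\xi,\tilde\xi\rangle_X=\int_M(\xi\cdot\nu)(\tilde\xi\cdot\nu)\,dA+\varrho\int_\gamma\xi^\perp\cdot\tilde\xi^\perp\,ds ,\tag{1.2}$$

where $\nu$ is the unit normal, $\perp$ denotes the part orthogonal to the line, and $\varrho>0$ is a friction coefficient. All lines are free to move. Areas and enclosed volumes may be held fixed.

This flow was introduced and computed by Barrett, Garcke and Nürnberg, for open surfaces in [BGN1] and for two phases in [BGN2]. In [BGN2, Section 1] they point out that no existence result is available and ask for one. They also expect the conditions $|\beta^1-\beta^2|\le2\min\{\alpha^1,\alpha^2\}$ in the $C^1$–case and $\beta^i\in[-2\alpha^i,0]$ in the $C^0$–case to matter for existence. We find that the relevant conditions are

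$$\begin{aligned}-4\alpha^1&<\beta^1-\beta^2<4\alpha^2&&\text{on every $C^1$–line,}\\ -4\alpha^i&<\beta^i<0&&\text{for every sheet at a $C^0$–line or a free edge.}\end{aligned}\tag{1.3}$$

**Theorem.** *Assume (1.3). From every geometrically admissible initial membrane (Definition 3.1) there starts a solution of the flow (Definition 3.2) on some interval $[0,T)$. It is smooth for $t>0$ and unique up to reparametrisation.*

*If an inequality in (1.3) is strictly reversed on a line with at most two sheets, the linearised problem with frozen coefficients has modes of arbitrarily fast growth, and $E$ has no smooth local minimiser.*

The proof carries over to surfaces the scheme of Garcke, Menzel and Pluda [GMP] for the Willmore flow of planar networks. One removes the tangential freedom without changing the geometric problem. One then checks the Lopatinskii–Shapiro condition by testing the boundary system with its own solution, so that the natural boundary conditions cancel the boundary terms. The normal components are settled first and the tangential ones afterwards.

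The argument in [GMP] needs the normals at a junction to span the plane. This fails at every $C^1$–line and free edge, where the line can slide inside the membrane. The sliding obeys a second order equation, the normal motion of the line is of third order, and the sheets move by a fourth order equation. We therefore replace Solonnikov's theory by resolvent estimates.

Moreover, the direction of sliding depends on the solution. The third order velocity thus enters the second order equation, and a contraction argument in the usual spaces loses a derivative. Lemma 2.2 provides a space that absorbs this term. Uniqueness follows from the energy inequality behind the Lopatinskii–Shapiro condition, applied to the second variation.

For closed one-phase surfaces short time existence is known [Si, NY]. The closest result with a moving boundary is that of Abels, Garcke and Müller [AGM], where the boundary slides on a given container and has one degree of freedom. For two phases, minimisers were found in [CMV, BLS], and Garcke and Wilke [GW] recently proved well-posedness of a diffuse interface model. Minimising movements for the Canham–Helfrich energy in a Wasserstein space of varifolds are constructed in [BKS]. The method of [GMP] was extended to flows of curve networks of every order in [BP]. We know of no earlier existence result for the sharp interface flow of (1.1).

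Some of our tools are borrowed. Parametrisations with a tangential part tied to the motion of the junction appear in [DGK], and the parameter trick is due to Angenent [An]. The second line of (1.3) is the classical coercivity range $(-3,1)$ for the Poisson ratio $1+\beta/\alpha$ of a free plate, compare [Ag].

We do not treat the degenerate cases $\varrho=0$ and $\varsigma=0$, nor equality in (1.3). In particular $\beta=0$ is covered at $C^1$–lines, but not at $C^0$–lines and free edges.

Section 2 defines the flow. Section 3 proves existence and uniqueness for all kinds of lines at once. Section 4 shows that (1.3) is optimal.

## 2 The Helfrich flow for membranes

### 2.1 Notation and definitions

#### 2.1.1 Membranes

Let $M$ be a compact oriented smooth surface with boundary, whose components are the sheets. Let $\gamma$ be a finite disjoint union of circles, the lines. We fix a surjective map $\partial M\to\gamma$ that sends each boundary circle diffeomorphically onto a line. Superscripts $i=1,\dots,J$ distinguish the boundary circles over a given line.

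Each line has a fixed type: free edge ($J=1$), $C^1$–line ($J=2$) or $C^0$–line ($J\ge2$). The union of the free edges and the $C^1$–lines is denoted by $\gamma'$.

An immersion $X:M\to\mathbb R^3$ has metric $g$, normal $\nu$ and second fundamental form $A_{kl}=\nu\cdot\partial_k\partial_lX$. On $\partial M$ we write $s$ for arc length, $\tau$ for the unit tangent, $\kappa=\partial_s\tau$, and $\eta$ for the outer unit conormal. Regularity is always meant up to the boundary of each sheet.

**Definition 2.1.** A *membrane* is a $C^2$ immersion $X:M\to\mathbb R^3$ such that

- $X^1=\dots=X^J$ on every line;
- $\nu^1=\nu^2$ and $\eta^1=-\eta^2$ on every $C^1$–line;
- $\nu^1,\dots,\nu^J$ span the plane orthogonal to $\tau$ at every point of a $C^0$–line.

A *reparametrisation* is an orientation preserving diffeomorphism of $M$ that maps each sheet and each boundary circle to itself and descends to $\gamma$.

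#### 2.1.2 Function spaces

For $\Omega\in\{M,\gamma\}$ and $k\ge0$ let $\mathcal H^k(\Omega)$ consist of the functions in $L^2(\mathbb R;H^k(\Omega))\cap H^{k/4}(\mathbb R;L^2(\Omega))$ that vanish for $t<0$. We use the following standard facts; see [LM, Chapter 4] for the first one.

- A space derivative lowers $k$ by $1$, a time derivative by $4$, and the trace on $\partial M$ by $1/2$ if $k>1/2$. For $k>2$ we have $\mathcal H^k(M)\subset C(\mathbb R;H^{k-2}(M))$.
- Multiplication $\mathcal H^k\times\mathcal H^{k'}\to\mathcal H^{k'}$ is bounded for $0\le k'\le k$, provided $k>3$ on $M$ and $k>5/2$ on $\gamma$.

Throughout we fix

$$\sigma=\tfrac{27}{5},\qquad r=\sigma-\tfrac72=\tfrac{19}{10}.$$

On a line with periodic coordinate $\theta$, let $\zeta=(\zeta_0,n)$ be the frequencies dual to $(t,\theta)$. Put

$$\langle\zeta\rangle=(1+|\zeta_0|+n^4)^{1/4},\qquad \mu(\zeta)=\frac{1+|\zeta_0|+|n|^3}{1+|\zeta_0|+n^2}.$$

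The bracket is subadditive, and $\langle\zeta\rangle^{-k}$ is square integrable exactly for $k>5/2$. The norm of $\mathcal H^k(\gamma)$ is equivalent to $\|\langle\zeta\rangle^k\hat h\|_{L^2}$. We define $\mathcal H^r_\mu$ by the norm $\|\langle\zeta\rangle^r\mu\,\hat h\|_{L^2}$. Since $\frac12\le\mu\le1+|n|$, we have $\mathcal H^{r+1}\subset\mathcal H^r_\mu\subset\mathcal H^r$.

**Lemma 2.2.** *Multiplication $\mathcal H^{r+2}(\gamma)\times\mathcal H^r_\mu\to\mathcal H^r_\mu$ is bounded. Smooth functions of $\theta$ and compactly supported smooth functions of $t$ are also multipliers of $\mathcal H^r_\mu$.*

*Proof.* We first show

$$\mu(\zeta)\le C\langle\zeta'\rangle^{4/3}\mu(\zeta-\zeta').\tag{2.1}$$

This is clear if $|n|\le4\langle\zeta'\rangle^{4/3}$. Otherwise $|n'|\le|n|/4$ and $|\zeta_0'|\le(|n|/4)^3$, so the numerators of $\mu(\zeta)$ and $\mu(\zeta-\zeta')$ are comparable. Also $|\zeta_0'|\le\langle\zeta'\rangle^{4/3}n^2$, so the denominator of $\mu(\zeta-\zeta')$ is at most $C\langle\zeta'\rangle^{4/3}$ times that of $\mu(\zeta)$. This proves (2.1), and with Young's inequality the second assertion.

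By the Cauchy–Schwarz inequality, the first assertion follows if

$$\frac{\langle\zeta\rangle^r\mu(\zeta)}{\langle\zeta'\rangle^{r+2}\,\langle\zeta-\zeta'\rangle^r\mu(\zeta-\zeta')}$$

is square integrable in $\zeta'$, uniformly in $\zeta$. For $\langle\zeta'\rangle\le\langle\zeta\rangle/2$ it is at most $C\langle\zeta'\rangle^{-r-2/3}$ by (2.1). Elsewhere it is at most

$$C\langle\zeta-\zeta'\rangle^{-r}\langle\zeta'\rangle^{-1}\le C\langle\zeta-\zeta'\rangle^{-r-1}+C\langle\zeta'\rangle^{-r-1}.$$

Both $r+2/3$ and $r+1$ exceed $5/2$. ∎

### 2.2 Definition of the flow

Let $Q$ be the surface density in (1.1). Put

$$\begin{aligned}
W&=\alpha\Delta H+\alpha(H-\bar H)|A|^2-\tfrac\alpha2(H-\bar H)^2H,\\
m&=\alpha(H-\bar H)+\beta A(\tau,\tau),\qquad q=\alpha\,\partial_\eta H-\beta\,\partial_s\big(A(\eta,\tau)\big),\\
p&=Q-m\,A(\eta,\eta),\qquad F=\varsigma\kappa+\sum_i\big(q^i\nu^i-p^i\eta^i\big).
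\end{aligned}$$

Let $X$ be a $C^4$ membrane, and let $\xi=\omega\nu+\xi^\top$ be the derivative at $X$ of a family of membranes. The normal part changes the shape operator by $\nabla^2\omega+\omega A^2$ and the area element by $-\omega H\,dA$. The tangential part contributes $\int_{\partial M}Q\,\xi\cdot\eta$. The tensor $\partial Q/\partial A=\alpha(H-\bar H)g+\beta(Hg-A)$ has divergence $\alpha\nabla H$ by the Codazzi equations. We integrate by parts and use $\partial_\eta\omega=\nu\cdot\partial_\eta\xi-A(\eta,\xi^\top)$ to get

$$DE(X)\xi=\int_MW\,\xi\cdot\nu\,dA-\int_\gamma F\cdot\xi\,ds+\int_{\partial M}m\,\big(\nu\cdot\partial_\eta\xi-A(\eta,\tau)\,\xi\cdot\tau\big)\,ds.\tag{2.2}$$

On a $C^1$–line the last bracket has opposite values on the two sheets, because $\nu^1=\nu^2$ along the family. Let $\mathbf m$ stand for $m^1-m^2$ on $C^1$–lines and for $(m^1,\dots,m^J)$ on the other lines. The last integral in (2.2) vanishes under the *moment condition* $\mathbf m=0$.

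We allow finitely many constraints $\mathcal C_j$, possibly none. Each is either the total area of some sheets, or the signed volume enclosed by an oriented closed union of sheets. Then

$$D\mathcal C_j(X)\xi=\int_M\phi_j\,\xi\cdot\nu\,dA+\int_\gamma\psi_j\cdot\xi\,ds .$$

For an area, $\phi_j=-H$ on the sheets concerned and $\psi_j$ is the sum of their conormals. For a volume, $\phi_j=\pm1$ on the sheets concerned and $\psi_j=0$. On all other sheets $\phi_j=0$. The Gram matrix of the constraints is

$$\Gamma_{jk}(X)=\int_M\phi_j\phi_k\,dA+\varrho^{-1}\int_\gamma\psi_j\cdot\psi_k\,ds .$$

## 3 $C^1$– and $C^0$–Flow

In this section (1.3) is assumed.

### 3.1 Geometric problem

**Definition 3.1** (Geometrically admissible initial membrane). A membrane $X_0$ is *geometrically admissible* if it is smooth, satisfies the moment condition, and $\Gamma(X_0)$ is invertible.

Any smooth membrane can be made to satisfy the moment condition by a change that is arbitrarily small in $C^1\cap H^2$. Indeed, let $y$ be the distance to $\partial M$ and $\chi$ a cut-off function. Adding $c(s)\,y^2\chi(y/\varepsilon)\,\nu$ changes $m$ by $2\alpha c$. For a two-phase $C^1$ vesicle with both areas and the volume fixed, $\Gamma$ is invertible unless $H$ is constant.

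**Definition 3.2** (Solution of the geometric problem). A *solution* on $[0,T)$ consists of membranes $X(t)$ with $X(0)=X_0$ and of multipliers $\Lambda(t)$ such that

- $X\in C([0,T);C^2(M))\cap C((0,T);C^4(M))\cap C^1((0,T);C^0(M))$;
- $\|X\|_{C^3}+\|\partial_tX\|_{C^0}+|\Lambda|\in L^2_{\rm loc}([0,T))$;
- for $t>0$ we have

$$\begin{cases}
\partial_tX\cdot\nu=-W-\sum_j\Lambda_j\phi_j&\text{on }M\quad\text{(motion of the sheets)},\\
\mathbf m=0&\text{on }\gamma\quad\text{(moment condition)},\\
\varrho\,(\partial_tX)^\perp=F-\sum_j\Lambda_j\psi_j&\text{on }\gamma\quad\text{(motion of the lines)},\\
\mathcal C_j(X)=\mathcal C_j(X_0)&\text{(constraints).}
\end{cases}\tag{3.1}$$

For two phases these are the equations of [BGN2, Section 2]. They are invariant under time dependent reparametrisations. By (2.2), for every variation $\xi$,

$$\langle\partial_tX,\xi\rangle_X=-DE(X)\xi-\Lambda\cdot D\mathcal C(X)\xi .\tag{3.2}$$

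In particular smooth solutions satisfy $\frac d{dt}E=-\langle\partial_tX,\partial_tX\rangle_X$. Given the two equations of motion, the constraints are preserved if and only if $\Lambda=\Lambda(X)$, where

$$\Gamma(X)\Lambda(X)=-\int_MW\phi\,dA+\varrho^{-1}\int_\gamma F\cdot\psi\,ds .\tag{3.3}$$

### 3.2 Analytic problem

Fix an admissible $X_0$ and mark its geometric quantities by the subscript $0$. Parametrise each line by the arc length $\theta$ of $X_0$, and use geodesic collar coordinates $(\theta,y)$ near $\partial M$. Norms, $\nabla$, $\Delta$ and $\partial_\eta=-\partial_y$ refer to $g_0$ from now on, except inside the nonlinear expressions of Section 2.2.

Let $\chi(y)$ be supported in the collars and equal to $1$ near $y=0$. Let $\varphi\in C_c^\infty(\mathbb R)$ be even with integral $1$. We extend functions from $\partial M$ to $M$ by

$$Ph(\theta,y)=\chi(y)\int h(\theta+y\vartheta)\varphi(\vartheta)\,d\vartheta .$$

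Then $Ph=h$ and $\partial_yPh=0$ on $\partial M$, and $P$ is bounded in every $C^k$. It multiplies the mode $n$ by $\chi(y)\hat\varphi(ny)$. Hence for $k\ge0$

$$\|Ph\|_{H^k}\le C\|h\|_{H^{k-1/2}},\qquad\|yPh\|_{H^k}\le C\|h\|_{H^{k-3/2}}.\tag{3.4}$$

Let $\Phi_\epsilon$ be the flow of $\chi_1(y)\partial_\theta$, where $\chi_1$ is a cut-off function equal to $1$ on the support of $\chi$. These reparametrisations commute with $P$.

Choose a smooth field $N$ with $N\cdot\nu_0=1$ on $M$, and with $N=\nu_0$ and $\partial_yN=0$ on $\partial M$. Near $\partial M$ one can take $\nu_0(\theta,0)/(\nu_0(\theta,0)\cdot\nu_0(\theta,y))$. In the collars put $S(\theta,y)=\eta_0(\theta)$.

The unknown is a pair $w=(u,z)$. Here $z=z_1\nu_0^1+z_2\eta_0^1$ is a normal field along $\gamma$, which we identify with $(z_1,z_2)$. The function $u:M\to\mathbb R$ satisfies

$$u=0\ \text{ on }\partial M,\qquad\partial_yu^1+\partial_yu^2=0\ \text{ on $C^1$–lines}.\tag{3.5}$$

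We set

$$v=u+P(z\cdot\nu_0),\qquad\xi(w)=vN+P(z\cdot\eta_0)\,S,\qquad X=X_0+\xi(w).\tag{3.6}$$

On $\partial M$ we have $\xi=z$ and $\partial_y\xi=\partial_yu\,\nu_0$. So $\partial_yX^1=-\partial_yX^2$ on $C^1$–lines, and $X$ is a membrane whenever $w$ is small in $C^2$. Thus (3.6) removes the tangential freedom and makes the matching conditions linear.

**Problem 3.3.** Find $w$ with $w(0)=0$ and $\mathcal F(w)=0$, where

$$\mathcal F(w)=\Big(\partial_tX\cdot\nu+W+\Lambda(X)\cdot\phi,\quad\mathbf m,\quad\big(Z\cdot\nu^1,\;Z\cdot\eta^1\big)\Big),\qquad Z=\varrho\,\partial_tz-F+\Lambda(X)\cdot\psi .$$

Since $\nu^1$ and $\eta^1$ span the normal plane of the line, a smooth solution of Problem 3.3 solves (3.1). On $\gamma'$ the component $Z\cdot\eta^1$ does not contain the third order terms $q^i$.

We work in the Hilbert spaces

$$\begin{aligned}
\mathbb E&=\{(u,z):\ u\in\mathcal H^\sigma(M)\text{ satisfies (3.5)},\ z\in\mathcal H^{r+3}(\gamma),\ \partial_tz\in\mathcal H^r(\gamma)\},\\
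\mathbb F&=\{(f,b,h):\ f\in\mathcal H^{\sigma-4}(M),\ b\in\mathcal H^{r+1}(\gamma),\ h=(h_1,h_2)\in\mathcal H^r(\gamma),\ h_2|_{\gamma'}\in\mathcal H^r_\mu\}.
\end{aligned}$$

The Fourier weight of $z$ is comparable to $\langle\zeta\rangle^r(1+|\zeta_0|+|n|^3)$. Hence *both* components of $\partial_tz$ lie in $\mathcal H^r_\mu$. By (3.4), $w\mapsto\xi(w)$ is bounded from $\mathbb E$ to $\mathcal H^\sigma(M)$. For $0<T\le1$ let $\mathbb E_T$ and $\mathbb F_T$ be the spaces of restrictions to $t<T$, with the quotient norms.

### 3.3 Existence of the linearised system

#### 3.3.1 Linearisation

Let $L$ be the linearisation of $\mathcal F$ at $w=0$. Its coefficients are smooth and independent of time. We write $L(\lambda)$ for the operator obtained by replacing $\partial_t$ with $\lambda\in\mathbb C$.

The linearisation of $A$ is $\nabla^2(\xi\cdot\nu_0)$ plus terms of order at most one in $\xi$. So the principal parts of $W$, $m$, $q$ and $p$ act on $\xi\cdot\nu_0$ only. For the first three they are

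$$\alpha\Delta^2,\qquad m'=\alpha\Delta+\beta\partial_\theta^2,\qquad q'=\alpha\partial_\eta\Delta-\beta\partial_\theta^2\partial_\eta .$$

Put $a=z$ and $\mathbf h=h_1\nu^1_0+h_2\eta^1_0$ on $C^0$–lines. On $\gamma'$ put $a=z_1\nu_0^1$ and $\mathbf h=h_1\nu_0^1$. Then $v$ depends only on $(u,a)$, and (3.5) becomes

$$v^i=a\cdot\nu^i_0\ \text{ on all lines},\qquad\partial_yv^1+\partial_yv^2=0\ \text{ on $C^1$–lines}.\tag{3.7}$$

We define the principal part $L_0(\lambda)w=(f,b,h)$ by

$$\begin{cases}
\lambda v+\alpha\Delta^2v=f&\text{on }M,\\
\mathbf m'(v)=b&\text{on }\gamma,\\
\varrho\lambda a-\sum_iq'(v^i)\nu_0^i=\mathbf h&\text{on }\gamma,\\
(\varrho\lambda-\varsigma\partial_\theta^2)z_2+p'(v)=h_2&\text{on }\gamma'.
\end{cases}\tag{3.8}$$

Here $\mathbf m'$ is formed from $m'$ as $\mathbf m$ is from $m$, and $p'$ is a second order operator whose form is irrelevant. The first three equations do not involve $z_2|_{\gamma'}$.

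For $|\lambda|\ge1$ put $\ell=|\lambda|^{1/4}$ and $\|v\|_{k,\lambda}=\|v\|_{H^k}+\ell^k\|v\|_{L^2}$. Interpolation and the trace theorem give, uniformly in $\lambda$,

$$\|v\|_{k-j,\lambda}\le C\ell^{-j}\|v\|_{k,\lambda}\quad(0\le j\le k),\qquad\|v|_{\partial M}\|_{k-1/2,\lambda}\le C\|v\|_{k,\lambda}\quad(k\ge1).$$

With the Fourier multipliers $\Theta=|\lambda|+|n|^3$ and $\mu_\lambda=\Theta/(|\lambda|+n^2)$ we set

$$\begin{aligned}\|w\|_{\mathbb E,\lambda}&=\|u\|_{\sigma,\lambda}+\|\Theta z\|_{r,\lambda},\\ \|(f,b,h)\|_{\mathbb F,\lambda}&=\|f\|_{\sigma-4,\lambda}+\|b\|_{r+1,\lambda}+\|h\|_{r,\lambda}+\|\mu_\lambda h_2|_{\gamma'}\|_{r,\lambda}.\end{aligned}$$

**Lemma 3.4.** *We have $L(\lambda)=L_0(\lambda)+R(\lambda)+\sum_j\mathbf d_j\Lambda_j'$. Here $\mathbf d_j$ is the datum $(\phi_j,0,\psi_j)$ at $X_0$, $\Lambda'$ is the linearisation of $\Lambda(X)$, and*

$$\|R(\lambda)w\|_{\mathbb F,\lambda}\le C\ell^{-1/2}\|w\|_{\mathbb E,\lambda},\qquad \ell^r|\Lambda'w|\le C\|\xi(w)\|_{\sigma,\lambda}\le C\|w\|_{\mathbb E,\lambda}.$$

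*Proof.* We have $\|z\|_{r+3,\lambda}\le C\|\Theta z\|_{r,\lambda}$ and $\ell^\sigma\|z\|_{L^2}\le\ell^{-1/2}\|\Theta z\|_{r,\lambda}$. With (3.4) this bounds $\|\xi\|_{\sigma,\lambda}$. Since $S\cdot\nu_0$ vanishes at $y=0$, it also gives

$$\|\xi\cdot\nu_0-v\|_{\sigma,\lambda}=\|(S\cdot\nu_0)P(z\cdot\eta_0)\|_{\sigma,\lambda}\le C\ell^{-1/2}\|w\|_{\mathbb E,\lambda}.$$

The remainder $R$ consists of the principal operators applied to $\xi\cdot\nu_0-v$, and of differential operators applied to $\xi$. The latter have order at most $3,1,2,1$ in the four rows of (3.8), so each gains a factor $\ell^{-1}$. In the last row we use $\|\mu_\lambda h\|_{r,\lambda}\le C\|h\|_{r+1,\lambda}$.

In (3.3) we integrate by parts on each sheet:

$$\int\phi_j\,\Delta H=-\int\nabla\phi_j\cdot\nabla H+\int_\partial\phi_j\,\partial_\eta H.\tag{3.9}$$

After this $\Lambda(X)$ involves at most three derivatives of $X$. So $|\Lambda'w|$ is bounded by the $L^2(M)$ and $L^2(\partial M)$ norms of the derivatives of $\xi$ up to order three. These are at most $C\ell^{-r}\|\xi\|_{\sigma,\lambda}$. ∎

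#### 3.3.2 Complementary conditions

On $H^2(M)$ consider the bounded Hermitian form

$$B(v,\tilde v)=\int_M\alpha\,\Delta v\,\overline{\Delta\tilde v}+\int_{\partial M}\beta\,\big(\partial_\theta^2v\,\overline{\partial_\eta\tilde v}+\partial_\eta v\,\overline{\partial_\theta^2\tilde v}\big).$$

The boundary terms are pairings of $H^{-1/2}$ with $H^{1/2}$. For $v\in H^4(M)$, Green's formula reads

$$B(v,\tilde v)=\int_M\alpha\Delta^2v\,\overline{\tilde v}+\int_{\partial M}\big(m'(v)\,\overline{\partial_\eta\tilde v}-q'(v)\,\overline{\tilde v}\big).\tag{3.10}$$

For the mode $e^{in\theta}v(y)$ on a flat half-plane the form becomes

$$B_n(v)=\alpha\int_0^\infty|v''-n^2v|^2\,dy+2\beta n^2\operatorname{Re}\big(v(0)\overline{v'(0)}\big).$$

Put $v_\pm=v'(0)\pm|n|v(0)$. For $n\neq0$ we have $\int_0^\infty(v''-n^2v)e^{-|n|y}dy=-v_+$. By the Cauchy–Schwarz inequality, $\int_0^\infty|v''-n^2v|^2\ge2|n||v_+|^2$. Therefore

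$$B_n(v)\ge\frac{|n|}2\Big((4\alpha+\beta)|v_+|^2-\beta|v_-|^2\Big),\tag{3.11}$$

with equality for $v=(c_0+c_1y)e^{-|n|y}$. On a $C^1$–line, (3.7) gives $v^2_\pm=-v^1_\mp$, and hence

$$B_n(v^1)+B_n(v^2)\ge\frac{|n|}2\Big((4\alpha^1+\beta^1-\beta^2)|v^1_+|^2+(4\alpha^2+\beta^2-\beta^1)|v^1_-|^2\Big).\tag{3.12}$$

Condition (1.3) says precisely that the relevant right hand sides are positive definite.

**Lemma 3.5** (Lopatinskii–Shapiro condition). *Freeze the coefficients at a point of a line. Let $\operatorname{Re}\lambda\ge0$ and $(\lambda,n)\ne(0,0)$. Let $e^{in\theta}(v(y),a)$, with $v$ decaying, satisfy (3.7) and the first two equations of (3.8) with zero data. Suppose that either $a=0$ or the third equation holds with $\mathbf h=0$. Then $v=0$ and $a=0$.*

*Proof.* Multiply the differential equations by $\overline{v^i}$, integrate and sum. In (3.10) the terms with $m'$ cancel by the moment and matching conditions. The terms with $q'$ add up to $\sum_iq'(v^i)\nu_0^i\cdot\bar a=\varrho\lambda|a|^2$. Thus

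$$\lambda\Big(\sum_i\int_0^\infty|v^i|^2\,dy+\varrho|a|^2\Big)+\sum_iB_n(v^i)=0 .$$

The last sum is nonnegative, which settles the case $\lambda\neq0$. If $\lambda=0$, then (3.11) and (3.12) give $v^i(0)=(v^i)'(0)=0$. Then $B_n(v^i)=0$ gives $(v^i)''=n^2v^i$. So $v=0$, and $a=0$ because $a$ lies in the span of the normals. ∎

**Lemma 3.6.** *Let $v\in H^2(M)$ satisfy $v^1=v^2$ on the $C^1$–lines, and put $j=\partial_yv^1+\partial_yv^2$ there. Then*

$$B(v,v)\ge c\|v\|_{H^2}^2-C\|v\|_{L^2}^2-C\|j\|^2_{H^{1/2}} .$$

*Proof.* By subtracting a function with zero trace and $H^2$ norm at most $C\|j\|_{H^{1/2}}$, we may assume $j=0$.

Condition (1.3) still holds with $(1-\varepsilon)\alpha$ in place of $\alpha$. On flat half-cylinders, (3.11), (3.12) and Parseval's identity therefore give

$$B(v,v)\ge c\|\Delta v\|^2_{L^2}+c\,\||n|^{3/2}\hat v(\cdot,0)\|_{\ell^2}^2 .$$

By the $H^2$ estimate for the Dirichlet problem, this is at least $c\|v\|_{H^2}^2-C\|v\|_{H^1}^2$ for $v$ supported in the collars.

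The Laplacian of $g_0$ differs from the flat one by $O(y)D^2+O(1)D$. So the same bound holds for $g_0$ if $v$ is supported in a thin collar. For $v$ supported away from $\partial M$ it is the interior estimate for $\Delta$. A partition of unity $\chi_a^2+\chi_b^2=1$ that is constant near $\partial M$ combines the two bounds, with error $O(\|v\|_{H^2}\|v\|_{H^1})$. Interpolation completes the proof. ∎

#### 3.3.3 Existence theorem for the linearised system

We use the theorem of Agranovich and Vishik [AV]. It states that a smooth boundary value problem which is elliptic with parameter in a closed sector, and satisfies the Lopatinskii–Shapiro condition there, is uniquely solvable for large $|\lambda|$. The solution obeys uniform estimates in the norms $\|\cdot\|_{k,\lambda}$. Non-integer $k$ follow by interpolation.

We apply it to the *hinged problem*: (3.7) and the first two equations of (3.8), with $a$ prescribed. Near a line this is a system for $(v^1,\dots,v^J)$ on one collar. The Lopatinskii–Shapiro condition is the case $a=0$ of Lemma 3.5. So for $\operatorname{Re}\lambda\ge\lambda_0$ there is a unique solution, and

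$$\|v\|_{\sigma,\lambda}\le C\big(\|f\|_{\sigma-4,\lambda}+\|b\|_{r+1,\lambda}+\|a\|_{r+3,\lambda}\big).\tag{3.13}$$

**Proposition 3.7.** *If $\lambda_0$ is large and $\operatorname{Re}\lambda\ge\lambda_0$, then $L(\lambda)$ is bijective and $\|w\|_{\mathbb E,\lambda}\le C\|L(\lambda)w\|_{\mathbb F,\lambda}$, with $C$ independent of $\lambda$.*

*Proof.* **Step 1: weak solutions for the normal part.** Consider the first three equations of (3.8). Subtracting the hinged solution with $a=0$, we reduce to $f=b=0$. By (3.13) this changes $\mathbf h$ by a term whose $\|\cdot\|_{r,\lambda}$ norm is controlled by the data.

Consider the pairs $(u,a)\in H^2\times H^{3/2}$ satisfying (3.5), with squared norm $\|u\|_{2,\lambda}^2+\|\Theta^{1/2}a\|^2_{L^2}$. Since $a$ lies in the span of the normals, $\|a\|_{H^{3/2}}\le C\|v\|_{H^2}$. So this squared norm is uniformly equivalent to $\|v\|_{2,\lambda}^2+|\lambda|\|a\|_{L^2}^2$. The form

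$$B_\lambda=\lambda\int_Mv\,\overline{\tilde v}+B(v,\tilde v)+\varrho\lambda\int_\gamma a\cdot\overline{\tilde a}$$

is uniformly bounded. By Lemma 3.6, its modulus on the diagonal is uniformly coercive for $\operatorname{Re}\lambda\ge\lambda_0$. The Lax–Milgram lemma gives a unique $(u,a)$ with $B_\lambda=\int_\gamma\mathbf h\cdot\overline{\tilde a}$ for all $(\tilde u,\tilde a)$. It satisfies

$$\|\Theta^{1/2}a\|_{L^2}\le C\|\Theta^{-1/2}\mathbf h\|_{L^2}.$$

**Step 2: regularity.** The pull-back of $(u,a)$ by $\Phi_\epsilon$ solves the same kind of problem, with datum $\mathbf h(\cdot+\epsilon)$ and pulled back coefficients. The space of pairs does not change, and the form depends smoothly on $\epsilon$, uniformly in $\lambda$. Differentiating $k$ times at $\epsilon=0$ gives

$$\|\Theta^{1/2}a\|_{H^k}\le C_k\|\Theta^{-1/2}\mathbf h\|_{H^k}.$$

By interpolation this holds for all real $k\ge0$. Hence

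$$\|\Theta a\|_{H^k}\le C|\lambda|^{1/2}\|\Theta^{1/2}a\|_{H^k}+C\|\Theta^{1/2}a\|_{H^{k+3/2}}\le C\|\mathbf h\|_{H^k}.$$

Taking $k=0$ and $k=r$ we get $\|\Theta a\|_{r,\lambda}\le C\|\mathbf h\|_{r,\lambda}$.

The difference of $v$ and the hinged solution with this $a$ has zero trace and is $B_\lambda$–orthogonal to all $(\tilde u,0)$. So it vanishes, and (3.13) bounds $\|v\|_{\sigma,\lambda}$. Now (3.10) yields the third equation of (3.8). Conversely, (3.10) shows that every solution is a weak solution, so it is unique.

**Step 3: the tangential part.** On $\gamma'$ we have $z_2=(\varrho\lambda+\varsigma n^2)^{-1}(h_2-p'(v))$. Thus

$$\|\Theta z_2\|_{r,\lambda}\le C\|\mu_\lambda(h_2-p'(v))\|_{r,\lambda}\le C\|\mu_\lambda h_2\|_{r,\lambda}+C\|v\|_{\sigma,\lambda}.$$

So $L_0(\lambda)$ has a uniformly bounded inverse. By Lemma 3.4 the same holds for $L_1=L_0+R$ if $\lambda_0$ is large.

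**Step 4: the multipliers.** Let $w^j=(0,(\varrho\lambda)^{-1}\psi_j)$. The bulk component of $L_1w^j-\mathbf d_j$ is bounded in every $C^k$, and its boundary components are $O(|\lambda|^{-1})$ in every $C^k$. Hence

$$\|L_1w^j-\mathbf d_j\|_{\mathbb F,\lambda}+\|\xi(w^j)\|_{\sigma,\lambda}\le C\ell^{\sigma-4}.$$

By Lemma 3.4, $|\Lambda'L_1^{-1}\mathbf d_j|\le C\ell^{\sigma-4-r}=C\ell^{-1/2}$.

The equation $L(\lambda)w=\mathbf f$ is equivalent to

$$w=L_1^{-1}(\mathbf f-\mathbf d\cdot c),\qquad (I+\Lambda'L_1^{-1}\mathbf d)\,c=\Lambda'L_1^{-1}\mathbf f .$$

For large $\lambda_0$ this finite system has a unique solution, with $|c|\le C\ell^{-r}\|\mathbf f\|_{\mathbb F,\lambda}$. Since $\|\mathbf d_j\|_{\mathbb F,\lambda}\le C\ell^r$, the estimate follows. ∎

**Theorem 3.8.** *For $0<T\le1$ the map $L:\mathbb E_T\to\mathbb F_T$ is an isomorphism, and $\|L^{-1}\|\le C_0$ with $C_0$ independent of $T$.*

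*Proof.* The operators $L(\lambda)^{-1}$ are holomorphic and polynomially bounded for $\operatorname{Re}\lambda\ge\lambda_0$. By the Paley–Wiener theorem they define a causal inverse of $L$: if the datum vanishes for $t<t_0$, so does the solution. By Plancherel's theorem on $\operatorname{Re}\lambda=\lambda_0$, this inverse is bounded from $e^{\lambda_0t}\mathbb F$ to $e^{\lambda_0t}\mathbb E$.

Let $\chi_0\in C_c^\infty(\mathbb R)$ equal $1$ on $[0,1]$. Then $\chi_0L^{-1}\chi_0:\mathbb F\to\mathbb E$ is bounded and causal. It induces the inverse of $L$ on each quotient, with no larger norm. ∎

### 3.4 Short time existence of the analytic problem

#### 3.4.1 Contraction estimates

**Lemma 3.9.** *The map $w\mapsto\mathcal F(w)-\mathcal F(0)$ is analytic from a neighbourhood of $0$ in $\mathbb E$ to $\mathbb F$. Moreover $\mathbf 1_{[0,1]}(t)\mathcal F(0)\in\mathbb F$, and its norm in $\mathbb F_T$ tends to $0$ as $T\to0$.*

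*Proof.* Call an expression a *coefficient* if it is built from $DX$, $D^2X$ and fixed smooth functions by sums, products and the factors $(\det g)^{-1/2}$ and $|\partial_\theta X|^{-1}$. The spaces $\mathcal H^{\sigma-2}(M)$ and $\mathcal H^{r+1}(\gamma)$ are Banach algebras that contain $D^2\xi$ and its trace. By power series expansion, a coefficient minus its value at $X_0$ depends analytically on $w$ in these algebras. In the same way $\eta^1-\eta^1_0$ is analytic with values in $\mathcal H^{r+2}(\gamma)$, since it involves only $DX$.

The quantities $m$, $p$, $\kappa$, $\phi$ and $\psi$ are coefficients. The quantity $W$ is affine in $(D^3X,D^4X)$ and $q$ is affine in $D^3X$, with factors that are coefficients. The product rule of Section 2.1.2 therefore handles all terms without $\Lambda$, except $Z\cdot\eta^1$ on $\gamma'$. There

$$Z\cdot\eta^1=\varrho\,\partial_tz_2+\varrho\,\partial_tz\cdot(\eta^1-\eta_0^1)+\text{a coefficient}+\sum_j\Lambda_j\,\psi_j\cdot\eta^1,$$

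and the $\psi_j\cdot\eta^1$ are constants. The second term lies in $\mathcal H^r_\mu$ by Lemma 2.2.

After (3.9), the integrals over $M$ in (3.3) are at most quadratic in $D^3X$. We have $D^3\xi\in H^{(\sigma-3)/4}(\mathbb R;L^2)$ with $(\sigma-3)/4>1/2$. So, up to constants, these integrals lie in $H^{(\sigma-3)/4}(\mathbb R)$. The integrals over $\gamma$ are affine in $D^3X$ and lie, up to constants, in $H^{r/4}(\mathbb R)$. Also $\Gamma(X)-\Gamma(X_0)$ lies in the algebra $H^{(r+1)/4}(\mathbb R)$.

Hence $\Lambda(X)-\Lambda(X_0)$ is analytic with values in $H^{r/4}(\mathbb R)$. Such functions of $t$ belong to $\mathcal H^r(M)$, $\mathcal H^r(\gamma)$ and $\mathcal H^r_\mu$. This handles the remaining terms.

The datum $\mathcal F(0)$ is smooth and independent of time. Its second component vanishes by the moment condition. For the other components the orders of time regularity, $(\sigma-4)/4$ and $r/4$, are less than $1/2$. So $\mathbf f=\mathbf 1_{[0,1]}\mathcal F(0)\in\mathbb F$. Finally $\|\mathbf f\|_{\mathbb F_T}\le\|\mathbf f-\mathbf f(\cdot-T)\|_{\mathbb F}\to0$. ∎

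#### 3.4.2 Short time existence theorem

**Theorem 3.10.** *For every sufficiently small $\delta>0$ there is $T>0$ such that Problem 3.3 has a unique solution with $\|w\|_{\mathbb E_T}\le\delta$. It is smooth on $(0,T)$, up to the lines.*

*Proof.* Put $\mathcal N(w)=\mathcal F(w)-\mathcal F(0)-Lw$. By Lemma 3.9, $\|D\mathcal N(w)\|\le C_1\|w\|_{\mathbb E}$ near $0$. As $\mathcal N$ is local in time, the same bound holds in $\mathbb E_T$ and $\mathbb F_T$.

Take $\delta$ with $C_0C_1\delta\le\frac12$, and then $T$ with $C_0\|\mathcal F(0)\|_{\mathbb F_T}\le\delta/2$. Then

$$w\mapsto-L^{-1}\big(\mathcal F(0)+\mathcal N(w)\big)$$

is a contraction of the closed ball of radius $\delta$. Its fixed point is the solution, and $D\mathcal F(w)=L+D\mathcal N(w)$ is invertible.

For smoothness let $T'<T$, and put $w^\epsilon(t)=w((1+\epsilon_0)t)\circ\Phi_{\epsilon_1}$ for small $\epsilon=(\epsilon_0,\epsilon_1)$. This depends continuously on $\epsilon$ in $\mathbb E_{T'}$. It solves $\mathcal F^\epsilon(w^\epsilon)=0$. Here $\mathcal F^\epsilon$ arises from $\mathcal F$ by pulling back $X_0$, $N$, $S$ and the frames, and by dividing $\partial_t$ by $1+\epsilon_0$. The pulled back initial membrane still satisfies the moment condition, so $\mathcal F^\epsilon(w)\in\mathbb F_{T'}$ is smooth in $(\epsilon,w)$.

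By the implicit function theorem $\epsilon\mapsto w^\epsilon$ is smooth. Therefore

$$(t\partial_t)^j(\chi_1\partial_\theta)^kw\in\mathbb E_{T'}\qquad\text{for all }j,k.$$

It follows that $z$, $\Lambda$ and $\partial_yu|_{\partial M}$ are smooth for $t>0$, and that $v\in C^\infty((0,T);C^{4,1/3}(M))$.

The motion of the sheets is now an elliptic equation for $v$ with smooth Dirichlet data $v$ and $\partial_yv$. Its principal part is $\alpha(N\cdot\nu)g^{ij}g^{kl}\nabla_{ijkl}v$. The remaining terms depend smoothly on $t$, $x$, $\partial_tv$ and at most three space derivatives of $v$. We apply the Schauder estimates [ADN] to this equation and to its time derivatives. Each application gains one space derivative, so $v$ is smooth. ∎

### 3.5 Geometric evolution and geometric uniqueness

We first check that (3.6) describes all nearby membranes.

**Lemma 3.11.** *Let $Y$ be a membrane close to $X_0$ in $C^2$. Then $Y\circ\Phi=X_0+\xi(w)$ for a reparametrisation $\Phi$ near the identity and a $w$ satisfying (3.5). The pair $w$ depends continuously on $Y$ in $C^2$, and $w=0$ for $Y=X_0$. If $Y(t)$ has the regularity of Definition 3.2, so does $w(t)$.*

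*Proof.* On each line, solve $(Y(\theta')-X_0(\theta))\cdot\tau_0(\theta)=0$ for $\theta'$ near $\theta$. Put $z(\theta)=Y(\theta')-X_0(\theta)$. Next extend $Y$ across $\partial M$ by a linear reflection operator that is bounded in $C^k$ for $k\le4$. Solve

$$Y(x')-vN(x)=X_0(x)+P(z\cdot\eta_0)(x)\,S(x)$$

for $(x',v)$ near $(x,0)$. The implicit function theorem applies because $N$ is transversal.

On $\partial M$ the solution is $(\theta',z\cdot\nu_0)$. So $\Phi(x)=x'$ preserves $\partial M$ and descends to $\gamma$. Being $C^1$–close to the identity, it is a reparametrisation. The function $u=v-P(z\cdot\nu_0)$ vanishes on $\partial M$. On a $C^1$–line the vector

$$(\partial_yu^1+\partial_yu^2)\nu_0=\partial_y(Y\circ\Phi)^1+\partial_y(Y\circ\Phi)^2$$

is tangent to $Y$, so it is zero.

Differentiating the two implicit equations, and using that $P$ is bounded in $C^k$, gives the continuity statements. It also gives $\|w\|_{C^3}\le C(1+\|Y\|_{C^3})$ and $\|\partial_tw\|_{C^0}\le C\|\partial_tY\|_{C^0}$. ∎

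Now let $X$ be a $C^3$ membrane of the form (3.6) that is close to $X_0$ in $C^2$. Let $\xi=\xi(w)$ for an arbitrary $w=(u,z)$ of class $C^3$. Put

$$\omega=\nu\cdot\xi,\qquad R_X=1+\|X\|_{C^3},\qquad d_0=\|u\|_{L^2}+\|z\|_{L^2},\qquad d_1=\|\omega\|_{H^2}+\|z\|_{H^1}.$$

We have $\omega=(N\cdot\nu)v+(S\cdot\nu)P(z\cdot\eta_0)$ with $N\cdot\nu\ge\frac12$. With (3.4) and interpolation this gives

$$\langle\xi,\xi\rangle_X\simeq d_0^2,\qquad\|\xi\|_{L^2}\le Cd_0\le Cd_1,\qquad\|\xi\|_{H^1}^2\le Cd_0d_1 .\tag{3.14}$$

On $\partial M$ we have $\partial_\theta\xi=\partial_\theta z$, and $\partial_y\xi$ is parallel to $\nu_0$. So the trace theorem gives

$$\|D\omega\|_{L^2(\partial M)}+\|\nu\cdot D\xi\|_{L^2(\partial M)}\le Cd_0^{1/4}d_1^{3/4},\qquad\|D\xi\|_{L^2(\partial M)}\le Cd_1 .\tag{3.15}$$

**Lemma 3.12.** *For every $\varepsilon>0$, and for arbitrary values of $\beta$,*

$$\Big|D^2E(X)(\xi,\xi)-B(\omega,\omega)-\varsigma\int_\gamma\frac{|(\partial_\theta z)^\perp|^2}{|\partial_\theta X|}\,d\theta\Big|\le\big(\varepsilon+C\|X-X_0\|_{C^1}\big)d_1^2+C_\varepsilon R_X^2d_0^2 .\tag{3.16}$$

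*Under (1.3), and for $X$ close enough to $X_0$,*

$$D^2E(X)(\xi,\xi)\ge c\,d_1^2-CR_X^2\,d_0^2.\tag{3.17}$$

*Proof.* The integral over $\gamma$ is the second variation of the line energy. Write the bending energy as $\int_M\tilde Q(x,DX,A)\,dA_0$, where $A=\nu\cdot\nabla^2X$ and $\tilde Q$ is quadratic in $A$. Primes denote derivatives along $X+\epsilon\xi$. We have $\nu'=-g^{kl}(\nu\cdot\partial_k\xi)\partial_lX$ and

$$A'=\nabla^2\omega+O(|D\xi|+R_X|\xi|),\qquad A''=2\nu'\cdot\nabla^2\xi+O(|D\xi|^2).$$

So the second variation of the bending energy equals

$$\int_M\tilde Q_{AA}(\nabla^2\omega,\nabla^2\omega)+2\int_M\tilde Q_A:(\nu'\cdot\nabla^2\xi)+\int_MO\Big((|D\xi|+R_X|\xi|)\big(|\nabla^2\omega|+|D\xi|+R_X|\xi|\big)\Big).$$

In the second integral we move one derivative off $\nabla^2\xi$. We have $|D\tilde Q_A|\le CR_X$ and $|D\nu'|\le C(|\nabla^2\omega|+|D\xi|+R_X|\xi|)$. So we obtain terms like the third integral, a term $O(R_X\|\xi\|_{H^1}^2)$, and a boundary term bounded by $C\int_{\partial M}|\nu\cdot D\xi||D\xi|$. By (3.14), (3.15) and Young's inequality, all of these and the third integral are at most $\varepsilon d_1^2+C_\varepsilon R_X^2d_0^2$.

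Up to an error $C\|X-X_0\|_{C^1}d_1^2$, the first integral is

$$\int_M\alpha(\Delta\omega)^2+\beta\big((\Delta\omega)^2-|\nabla^2\omega|^2\big).$$

On each sheet, two integrations by parts (Reilly's formula) give

$$\int\big((\Delta\omega)^2-|\nabla^2\omega|^2\big)=\int K_0|\nabla\omega|^2+\int_\partial\big(2\,\partial_\theta^2\omega\,\partial_\eta\omega+O(|D\omega|^2)\big).$$

With (3.14) and (3.15) this proves (3.16).

Since $z\cdot\tau_0=0$, the line integral in (3.16) is at least $c\|\partial_\theta z\|_{L^2}^2-Cd_0^2$. On $C^1$–lines we have $\omega^1=\omega^2$ and

$$j=\partial_y\omega^1+\partial_y\omega^2=z\cdot(\partial_y\nu^1+\partial_y\nu^2).$$

Thus $\|j\|^2_{H^{1/2}}\le C\|j\|_{L^2}\|j\|_{H^1}\le Cd_0(d_1+R_Xd_0)$. Lemma 3.6 now gives (3.17). ∎

**Theorem 3.13** (Geometric existence and uniqueness). *Let $X_0$ be geometrically admissible. There are $T>0$ and a solution $X$ on $[0,T)$ in the sense of Definition 3.2, which is smooth for $t>0$. If $Y$ is any solution with $Y(0)=X_0$, then $Y(t)$ is a reparametrisation of $X(t)$ as long as both are defined.*

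*Proof.* Let $X=X_0+\xi(w)$ with $w$ from Theorem 3.10. It solves (3.1), and the constraints are preserved by (3.3). Since $\xi(w)\in\mathcal H^\sigma(M)$ and $\sigma>5$, the Sobolev embedding gives the regularity required in Definition 3.2. In addition

$$\|\partial_tX\|_{H^1(M)}+\|\partial_tX\|_{H^1(\gamma)}\in L^2(0,T).$$

We take $\delta$ so small that $X(t)$ stays inside the neighbourhood in which Lemmas 3.11 and 3.12 apply.

Let $Y$ be another solution. For small $t$, Lemma 3.11 lets us assume that $Y$ also has the form (3.6). Then $\xi=Y-X$ equals $\xi(\tilde w)$ for some $\tilde w$, and all $X_\vartheta=X+\vartheta\xi$ with $\vartheta\in[0,1]$ are membranes. So $\xi$ is a variation of both $X$ and $Y$.

Let $d_0$ and $d_1(\vartheta)$ be the quantities above for $\tilde w$ and $X_\vartheta$, and put $d_1=\min_\vartheta d_1(\vartheta)$. Since $\mathcal C(X)=\mathcal C(Y)$, Taylor's formula gives

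$$|D\mathcal C(X)\xi|+|D\mathcal C(Y)\xi|\le C\|\xi\|_{H^1}^2\le Cd_0d_1 .$$

We subtract the identities (3.2) for $Y$ and $X$, and use $DE(Y)\xi-DE(X)\xi=\int_0^1D^2E(X_\vartheta)(\xi,\xi)\,d\vartheta$ with (3.17). This yields

$$\langle\partial_tY,\xi\rangle_Y-\langle\partial_tX,\xi\rangle_X\le-c\,d_1^2+C(R_X^2+R_Y^2)\,d_0^2+C(|\Lambda_X|+|\Lambda_Y|)\,d_0d_1 .$$

The inner product (1.2) depends only on first derivatives of the membrane. Hence

$$|\langle\partial_tY,\xi\rangle_Y-\langle\partial_tY,\xi\rangle_X|\le C\|\partial_tY\|_{C^0}\,d_0d_1 .$$

We also have $\|\xi\|_{L^4(M)}^2\le C\|\xi\|_{L^2}\|\xi\|_{H^1}\le Cd_0d_1$ and $\|\xi\|_{L^4(\gamma)}^2\le Cd_0d_1$. Therefore

$$\Big|\frac d{dt}\langle\xi,\xi\rangle_X-2\langle\partial_t\xi,\xi\rangle_X\Big|\le C\big(\|\partial_tX\|_{H^1(M)}+\|\partial_tX\|_{H^1(\gamma)}\big)d_0d_1 .$$

Young's inequality and (3.14) now give

$$\frac d{dt}\langle\xi,\xi\rangle_X\le\Psi(t)\,\langle\xi,\xi\rangle_X$$

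with $\Psi$ integrable up to $t=0$. Since $\xi(t)\to0$ as $t\to0$, Gronwall's lemma shows that $\xi=0$ for small $t$.

Suppose finally that $Y(t)=X(t)\circ\Phi^t$ for all $t<t_0$, where both solutions are defined at $t_0>0$. The $\Phi^t$ are isometries between converging metrics. A subsequence therefore converges to a homeomorphism $\Phi$ with $Y(t_0)=X(t_0)\circ\Phi$. As both maps are immersions, $\Phi$ is a $C^4$ reparametrisation. We repeat the argument for $Y\circ\Phi^{-1}$, starting from $t_0$. So the solutions agree beyond $t_0$, and hence on their common interval. ∎

## 4 Optimality of the conditions on the moduli

**Proposition 4.1.** *Suppose that an inequality in (1.3) is strictly reversed on a line with at most two sheets. Let $X_0$ be any smooth membrane.*

1. *Freeze the coefficients of (3.8) at a point of this line, and replace $\lambda$ by $\partial_t$. For each $|n|\ge1$ the homogeneous system has a nontrivial solution $e^{\lambda_nt+in\theta}(v(y),z)$ with $v$ decaying and $\lambda_n\ge c|n|^3$.*
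2. *The quotient $D^2E(X_0)(\xi,\xi)/\langle\xi,\xi\rangle_{X_0}$ is not bounded from below on the variations (3.6). In particular $X_0$ is not a local minimiser of $E$ in any $C^k$ topology.*

*Proof.* One of the coefficients in (3.11) or (3.12) is negative. Choose profiles $v_n^i=(c^i_0+c^i_1|n|y)e^{-|n|y}$ for which only the corresponding quantity $v_\pm$ is nonzero. On a $C^0$–line we take $v_n=0$ on the other sheet. This is compatible with (3.7), because the two normals are linearly independent. Equality holds in (3.11), so

$$\sum_iB_n(v_n^i)=-c|n|^3,\qquad\sum_i\int_0^\infty|v^i_n|^2\,dy\le C/|n| .$$

The vector $a$ given by (3.7) is nonzero and independent of $n$.

(1) For real $\lambda>0$ let $\Upsilon(\lambda)$ be the infimum of

$$\lambda\sum_i\int_0^\infty|v^i|^2\,dy+\sum_iB_n(v^i)+\varrho\lambda|a|^2$$

over the pairs satisfying (3.7) with $|a|=1$. This form is coercive in $H^2$ on the subspace $a=0$, which has finite codimension. So the infimum is finite and attained.

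The function $\Upsilon$ is concave, hence continuous, and it tends to infinity with $\lambda$. The profiles $v_n$ show that $\Upsilon(\lambda)\le C\lambda-c|n|^3$. Thus $\Upsilon$ has a zero $\lambda_n\ge c|n|^3/C$. At $\lambda_n$ the form is nonnegative and the minimiser lies in its kernel. By (3.10) the minimiser solves the first three equations of (3.8). On $\gamma'$ the last equation then determines $z_2$.

(2) Take $v=\chi(y)v_n(y)\cos n\theta$, and $z=a(\theta)\cos n\theta$ with $a(\theta)$ determined by (3.7). Then $d_0=O(1)$ and $d_1=O(|n|^{3/2})$. By (3.4), $\|\omega-v\|_{H^2}=O(|n|^{1/2})$.

The metric is flat up to $O(y)$, so $B(\omega,\omega)=-c|n|^3+O(n^2)$. The line integral in (3.16) is $O(n^2)$. With $\varepsilon$ small, (3.16) gives $D^2E(X_0)(\xi,\xi)\le-\frac c2|n|^3$ for large $n$. ∎

Theorem 3.13 and Proposition 4.1 together prove the theorem of the introduction.
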